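\documentclass[reprint,nofootinbib,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Sharp Charge Bounds for General Relativistic Non-Neutral Stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Newtonian bounds on the charge of an electron--proton star have been reported to hold unchanged in general relativity. We show that they do not. We prove replacements, which depend on the surface redshift and require no symmetry. For ideal Fermi gases we construct, at every central chemical potential up to $10^{17}$ GeV, stars of finite radius that attain the new bounds and exceed the old ones. The Newtonian bounds on the charge-to-mass ratio and on the number of electrons per proton fail even for stars in which every particle is bound.
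\end{abstract}
\maketitle

\section{Introduction}

Krivoruchenko, Nadyozhin and Yudin \cite{KNY} studied Newtonian stars made of two charged fluids without assuming local neutrality. For a cold star with $N_p$ protons and $N_e$ electrons, Hund and Kiessling \cite{HK1,HK2} found an interval for $N_e/N_p$ that is equivalent to
\begin{equation}\label{HK}
-Gm_eM_0\le eQ\le Gm_pM_0 ,
\end{equation}
where $Q=e(N_p-N_e)$ and $M_0=m_pN_p+m_eN_e$. Its endpoints belong to stars with an infinite atmosphere. Hund \cite{H} later proved that Newtonian energy minimizers exist throughout the interval.

Amorim and Hund \cite{AH} took up the suggestion that these bounds survive in general relativity. Using the equations of Olson and Bailyn \cite{OB}, they derived a relation at the stellar surface and argued that the radius diverges as the extreme charges are approached. They concluded that the gravitational mass $M$ satisfies
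\begin{equation}\label{AH}
-\frac{Gm_e}{e}\le\frac QM\le\frac{Gm_p}{e}.
\end{equation}

We show that, for the physical values of the constants, the radius does not diverge and all four inequalities in \eqref{HK} and \eqref{AH} fail. Section II sets up the equations. Section III proves the correct bounds on $Q/M$, without symmetry and for general equations of state. Section IV constructs stars that attain them, and Section V treats the particle numbers. Section VI adds neutrons, and Section VII concludes. Two estimates are left to the appendix.

Several other lines of work enter. The equilibrium condition for each species is the constancy of its Klein potential \cite{Klein}, which was used in \cite{RRRX} to compute neutron stars that are globally but not locally neutral. We use Andr\'easson's form \cite{A} of the Buchdahl inequality, obtained by the method of \cite{KS}, and a finite-radius argument of the kind in \cite{Mak,RR}. The comparison functions of Section III are modelled on Weyl's electrostatic solutions \cite{Weyl}. A different excess over a Newtonian threshold, for the charge of the constituent particle, has been seen numerically in boson and Dirac stars \cite{HA}.

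\section{The Olson--Bailyn equations}

We set $G=c=1$, $q_p=e$, $q_e=-e$ and $\epsilon_k=m_k/e$, and assume $m_e\le m_p<e$. In these units the physical $e$ is an energy of $1.04\times10^{18}$ GeV.

A cold Fermi gas with chemical potential $\mu>m_k$ has number density
\begin{equation}
n_k(\mu)=\frac{(\mu^2-m_k^2)^{3/2}}{3\pi^2\hbar^3},
\end{equation}
and $n_k=0$ for $\mu\le m_k$. Its pressure is $P_k=\int_{m_k}^\mu n_k$ and its energy density is $\rho_k=\mu n_k-P_k$. Put $\tau_k=\rho_k+3P_k$. Both $n_k/\mu^3$ and $n_k/(\mu-m_k)^{3/2}$ increase with $\mu$, so
\begin{equation}\label{eos}
\begin{gathered}
3P_k\le\rho_k,\quad \tau_k\le\tfrac32\mu n_k,\quad P_k\le\tfrac25(\mu-m_k)n_k,\\
3n_k\le\mu n_k',\qquad 0\le\tau_k'\le2\mu n_k' .
\end{gathered}
\end{equation}
We write $P,\rho,\tau$ for the sums over species, and $\sigma=e(n_p-n_e)$.

Take the metric $\alpha^2dt^2-d\ell^2-r^2d\omega^2$, with a dot denoting $d/d\ell$. Let $\cE$ be the enclosed charge, and define
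\begin{gather*}
w=\dot r,\qquad g=\dot\alpha/\alpha,\qquad E=\cE/r^2,\\
\cM=\alpha r^2g,\qquad \kappa=E/g .
\end{gather*}
The equilibrium equations are
\begin{align}
\dot\mu_k&=q_kE-\mu_kg, & \dot\cE&=4\pi r^2\sigma,\label{sys1}\\
\dot w&=wg-4\pi r(\rho+P), & \dot\cM&=\alpha r^2(4\pi\tau+E^2),\label{sys2}
\end{align}
with the first integral
\begin{equation}\label{con}
w^2+2rgw=1+r^2(8\pi P-E^2).
\end{equation}
Where $w>0$ this is the system of \cite{OB,AH}, with $w^2=1-2m(r)/r$. We continue each $\mu_k$ by \eqref{sys1} below $m_k$, so that $\alpha(\mu_p+\mu_e)$ is constant everywhere.

At the center $r=\cE=\cM=0$ and $w=1$, and we prescribe
\begin{equation}\label{data}
\mu_p(0)=b,\quad \mu_e(0)=S-b,\quad m_p<b<S-m_e .
\end{equation}
The $n_k$ are $C^1$. The usual contraction argument for the integral equations in $r$ (as in \cite{RS}) therefore gives a unique local solution, depending continuously on $b$. The function $\cM$ increases, so $g>0$ for $\ell>0$.

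Differentiating \eqref{sys1} gives
\begin{equation}\label{W}
\begin{gathered}
\frac{d}{d\ell}(\alpha r^2\dot\mu_k)=\alpha r^2W_k,\\
W_k=\mu_k(g^2-E^2)+4\pi\Xi_k,\qquad \Xi_k=q_k\sigma-\mu_k\tau .
\end{gathered}
\end{equation}
The term $\mu_k(g^2-E^2)$ has no Newtonian counterpart. It is what rules out infinite atmospheres.

Suppose the matter ends at $\ell=L$, with $w(L)>0$. Put $R=r(L)$ and $Q=\cE(L)$, and let a subscript $R$ denote surface values. We attach the Reissner--Nordstr\"om exterior and normalize $\alpha$ by $\alpha_R^2=w_R^2=1-2M/R+Q^2/R^2$. Then \eqref{con} gives $\cM_R=M-Q^2/R$, and hence
\begin{equation}\label{MQ}
Q=\kappa_RR^2g_R,\quad M=R^2g_R\sqrt{\kappa_R^2+(1-\kappa_R^2)\alpha_R^2}.
\end{equation}
The mass used in \cite{AH} is $m(R)=M-Q^2/2R$. A violation of \eqref{AH} with our $M$ is thus also a violation with theirs.

\section{Bounds on the charge}

In this section we assume neither spherical symmetry nor the Fermi equation of state. Consider a static spacetime whose spatial slice $\Sigma$ is connected, has no boundary, and consists of a compact set and one asymptotically flat end. Let the lapse $\alpha>0$ and the electric potential $\phi$ be $C^2$, and put $\mathbf g=\nabla\alpha/\alpha$ and $\mathbf E=-\nabla\phi/\alpha$. The only field equations we need are
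\begin{equation}\label{static}
\Delta\alpha=\alpha(4\pi\tau+|\mathbf E|^2),\qquad \dv\mathbf E=4\pi\sigma .
\end{equation}
Here $\tau$ and $\sigma$ are continuous with compact support, $\tau\ge0$ and $\tau\not\equiv0$. At infinity,
\[
\alpha=1-\frac M{|x|}+O(|x|^{-2}),\qquad \phi=\frac Q{|x|}+O(|x|^{-2}),
\]
with the corresponding expansions for first derivatives. It follows that $M>0$ and $\alpha<1$.

Let species $j$ fill a nonempty bounded open set $\Omega_j$, outside which $q_j\sigma\le0$. Its chemical potential is continuous on $\overline\Omega_j$, exceeds $m_j$ inside, and equals $m_j$ on the boundary. Equilibrium means that the Klein potential
\[
K_j=\alpha\mu_j+q_j\phi
\]
is constant on each component of $\Omega_j$. We call the species \emph{bound} if $K_j\le m_j$, so that a particle gains nothing by moving to infinity. Set $\alpha_j=\min_{\partial\Omega_j}\alpha$.

\begin{theorem}\label{T1}
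Under these assumptions,
\begin{equation}\label{A}
\frac{q_j}{e}\,\frac QM\le\frac{\epsilon_j}{\sqrt{\epsilon_j^2+(1-\epsilon_j^2)\alpha_j^2}} .
\end{equation}
If species $j$ is bound, then also
\begin{equation}\label{B}
\frac{q_j}{e}\,\frac QM\le\frac{2\epsilon_j}{1+\alpha_j+\epsilon_j^2(1-\alpha_j)} .
\end{equation}
\end{theorem}

Taking $j=p$ and $j=e$ bounds $Q/M$ on both sides. Both right-hand sides exceed $\epsilon_j$, and they reduce to \eqref{AH} as $\alpha_j\to1$. For a spherical star with $j$ outermost, \eqref{A} is the surface inequality of \cite{AH} before the radius is sent to infinity.

\begin{proof}
By charge conjugation we may take $q_j=e$. We drop the index on $\epsilon,\mu,m,\Omega$.

To prove \eqref{A}, fix $0<\alpha_*<\alpha_j$ and define
\begin{gather*}
\zeta=\frac{\epsilon}{\sqrt{\epsilon^2+(1-\epsilon^2)\alpha_*^2}},\qquad s=\sqrt{1-\zeta^2+\zeta^2\alpha^2},\\
v=\frac{\zeta\alpha}{s},\qquad X=s^2(v\mathbf g-\mathbf E).
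\end{gather*}
The function $v(\alpha)$ increases, is less than $1$, and equals $\epsilon$ at $\alpha_*$. By \eqref{static},
\begin{equation}
\dv X=\zeta s\alpha|\mathbf E-v\mathbf g|^2+4\pi(\zeta s\alpha\tau-s^2\sigma),
\end{equation}
which is nonnegative outside $\Omega$. The flux of $X$ at infinity is $4\pi(\zeta M-Q)$.

In $\Omega$ put $u=\mu-m$. Equilibrium gives $\nabla u=e\mathbf E-\mu\mathbf g$, so $\nabla u$ is bounded and
\[
X=f(\alpha)\nabla\alpha-\frac{s^2}{e}(\nabla u+u\mathbf g),\qquad f=\frac{s^2(v-\epsilon)}{\alpha}.
\]
We have $f'=\zeta^2(v-2\epsilon+\epsilon/v^2)$, which is nonnegative for $\alpha\ge\alpha_*$. Hence $f_+=\max(f,0)$ is nondecreasing, and $\dv(f_+\nabla\alpha)\ge0$.

Let $\chi=\min(1,u/\eta)$ in $\Omega$ and $\chi=0$ elsewhere. This function is Lipschitz. For small $\eta$ we have $\alpha>\alpha_*$ on $U_\eta=\{0<u<\eta\}$, so $f=f_+$ there. Integration by parts gives
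\begin{multline*}
4\pi(\zeta M-Q)=\int(1-\chi)\dv X+\int\chi\dv(f_+\nabla\alpha)\\
+\frac1{e\eta}\int_{U_\eta}s^2\left(|\nabla u|^2+u\,\mathbf g\cdot\nabla u\right).
\end{multline*}
As $\eta\to0$, the first integral tends to $\int_{\Sigma\setminus\Omega}\dv X\ge0$. The second is nonnegative. The last term is at least $-C\operatorname{vol}U_\eta$, which tends to zero. Thus $Q\le\zeta M$, and letting $\alpha_*\to\alpha_j$ gives \eqref{A}.

To prove \eqref{B}, let $\zeta<1$ now denote its right-hand side. On $\partial\Omega$, the condition $K_j\le m$ gives $\phi\le\epsilon(1-\alpha)$. Outside $\Omega$ we have $\dv(\nabla\phi/\alpha)\ge0$, so $\phi\le\epsilon<1/\zeta$ there by the maximum principle. The function
\[
\Psi=\alpha^2-1+2\phi/\zeta-\phi^2
\]
then satisfies, outside $\Omega$,
\[
\dv\frac{\nabla\Psi}{2\alpha}=4\pi\left[\alpha\tau-(\zeta^{-1}-\phi)\sigma\right]\ge0 .
\]
Since $\Psi$ increases with $\phi$ for $\phi<1/\zeta$, on $\partial\Omega$ we have
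\[
\Psi\le(1-\alpha)\left[2\epsilon/\zeta-1-\alpha-\epsilon^2(1-\alpha)\right]\le0 .
\]
So $\Psi\le0$ outside $\Omega$. At infinity $\Psi=2(Q/\zeta-M)/|x|+O(|x|^{-2})$, which gives $Q\le\zeta M$.
\end{proof}

\section{The most charged stars}

We return to the Fermi gases of Section II and fix
\begin{equation}\label{S}
m_p+m_e<S\le e/10 .
\end{equation}
The \emph{bulk} is the interval $[0,\ell_0)$ on which both densities are positive. We write $i$ for a species that vanishes at $\ell_0$, and $j$ for the other, outer species.

A solution is a \emph{star} if $\mu_j$ first reaches $m_j$ at a finite $L\ge\ell_0$ and $\dot\mu_j\le0$ on the \emph{atmosphere} $[\ell_0,L]$. The star is \emph{$j$-critical} if $\dot\mu_j(L)=0$. A solution is a \emph{$j$-runaway} if there is an $\ell_*$ such that $\mu_j>m_j$ on $[0,\ell_*]$, $\mu_i(\ell_*)<m_i$ and $\dot\mu_j(\ell_*)>0$.

\begin{theorem}\label{T2}
Assume \eqref{S}. There is an interval $[b_-,b_+]$ of positive length on which the data \eqref{data} produce stars, with $R$, $M$ and $Q$ continuous in $b$. Moreover:

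(i) Equality holds in \eqref{A} for the protons at $b_+$ and for the electrons at $b_-$. One star in between has $Q=0$.

(ii) For each $k\in\{p,e\}$, the interval contains a star in which both species are bound and
\begin{equation}\label{thr}
q_kQ=m_kR(1-\alpha_R).
\end{equation}
This star has
\[
\frac{|Q|}M=\frac{2\epsilon_k}{1+\alpha_R+\epsilon_k^2(1-\alpha_R)}>\epsilon_k .
\]
It gives equality in \eqref{B} if $k$ is the outer species, which is always so for $k=e$.

(iii) Every star satisfying \eqref{S} obeys
\begin{equation}\label{univ}
-(3\epsilon_e-4\epsilon_e^3)\le Q/M\le3\epsilon_p-4\epsilon_p^3 .
\end{equation}
\end{theorem}

Both (i) and (ii) contradict \eqref{AH}, on each side. The proof is a shooting argument in $b$.

\subsection{Control of the geometry}

Let $h=w+rg$. Equations \eqref{sys1}--\eqref{con} give
\begin{gather}
h^2-1=r^2(g^2-E^2+8\pi P),\label{h2}\\
\frac{d(\alpha r)}{d\ell}=\alpha h,\qquad r\dot h=16\pi r^2P-(h^2-1).\label{hdot}
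\end{gather}

\begin{lemma}\label{L1}
Every solution has $h\ge1$ and $h+w\le2$. If $|\kappa|\le1/10$ on $(0,\ell]$, then on that interval
\begin{equation}\label{wlow}
w\ge\frac{1-4\kappa^2}{3-4\kappa^2}>0.32 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{hdot}, the derivative of $\alpha^2r^2(h^2-1)$ is $32\pi\alpha^2r^3hP$. Since $h(0)=1$, continuity gives $h\ge1$.

Put $x=h-1$ and $z=2-h-w$. Using $3P\le\rho$, we find
\begin{equation}\label{z}
r\dot z\ge h^2-hw+w^2-1=3x^2+3xz+z^2-z .
\end{equation}
The right side is positive when $z<0$, and $z(0)=0$. Hence $z\ge0$, which is the inequality of \cite{A}.

In particular $rg\le2(1-w)$. While $w\ge0$, equation \eqref{con} gives
\[
1\le w^2+4w(1-w)+4\kappa^2(1-w)^2 .
\]
Subtracting $1$ and dividing by $1-w>0$ yields \eqref{wlow}. By continuity, $w$ never reaches zero.
\end{proof}

\begin{lemma}\label{L2}
The bulk has finite length, and the solution is regular at $\ell_0$.
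\end{lemma}

\begin{proof}
In the bulk $\mu_p+\mu_e\le S$ and $\alpha\le\alpha(0)S/(m_p+m_e)$. Lemma \ref{L1} and \eqref{hdot} give $c\ell\le r\le\ell$, where $c$ denotes positive constants. So $\cE$, $\cM$ and $w=h-rg$ stay bounded on bounded intervals, and the solution cannot break down.

Suppose the bulk is infinite. The positive function $U=\mu_p+\mu_e-m_p-m_e$ satisfies $\dot U\le-c\cM/\ell^2$. Since $\cM$ increases, $U\ge c\cM/\ell$. Also $\tau\ge cU^{3/2}$, so $\dot\cM\ge c\ell^{1/2}\cM^{3/2}$. This forces $\cM$ to blow up at finite $\ell$, a contradiction.
\end{proof}

\subsection{Control of the electric field}

The next lemma says that the field can lift a species against gravity only where that species is in the majority. Let $k'$ denote the species other than $k$.

\begin{lemma}\label{L3}
If $\mu_{k'}\ge m_{k'}$ and $q_kE\ge\max(\mu_k,m_k)\,g$ at some $\ell_1>0$, then $n_k>n_{k'}$ at $\ell_1$.
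\end{lemma}

\begin{proof}
Consider the difference of the squared Fermi momenta,
\[
D=(\mu_{k'}^2-m_{k'}^2)-(\max(\mu_k,m_k)^2-m_k^2),
\]
and suppose $D(\ell_1)\ge0$. At $\ell_1$ we have $\dot\mu_{k'}<0\le\dot\mu_k$, so $D>0$ on a maximal interval $(\ell_2,\ell_1)$. There $q_k\sigma<0$, and so $q_k\cE\ge q_k\cE(\ell_1)>0$. As $\cE(0)=0$, we must have $\ell_2>0$ and $D(\ell_2)=0$.

Let $a=\max(\mu_k(\ell_1),m_k)$. Since $\cM$ increases, $q_k\cE/\cM\ge a/\alpha(\ell_1)$ on the interval. Hence
\[
\frac{d(\alpha\mu_k)}{d\ell}=-\frac{d(\alpha\mu_{k'})}{d\ell}=q_k\alpha E\ge\frac{a\,\alpha\dot\alpha}{\alpha(\ell_1)} .
\]
Integrating, with $y=\ln[\alpha(\ell_1)/\alpha(\ell_2)]>0$, we get
\[
\mu_k(\ell_2)\le a\cosh y,\qquad \mu_{k'}(\ell_2)\ge\mu_{k'}(\ell_1)+a\sinh y .
\]
Therefore $D(\ell_2)>D(\ell_1)\ge0$, a contradiction.
\end{proof}

Apply this with $k=i$. As long as $\mu_j\ge m_j$, we have
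\begin{equation}\label{inner}
q_iE<m_ig\quad\text{wherever }\mu_i\le m_i .
\end{equation}
So $\mu_i$ crosses $m_i$ transversally at $\ell_0$ and stays below it in the atmosphere. In particular our solutions obey the rule of \cite{AH} that a species does not reappear.

In the bulk, and in the atmosphere while $\mu_j\le S$, \eqref{eos} and \eqref{S} give
\begin{equation}\label{tau}
S\tau\le\tfrac32S^2\max(n_p,n_e)\le\tfrac3{200}e^2\max(n_p,n_e).
\end{equation}

\begin{lemma}\label{L4}
If $\dot\mu_k(\ell_0)\le0$, then $\Xi_k(0)\le0$, and $q_kE\le Sg$ throughout the bulk.
\end{lemma}

\begin{proof}
Where $\dot\mu_k\le0$ we have $q_kE\le\mu_kg\le Sg$. Let $(\ell_1,\ell_2)$ be a maximal interval of the bulk on which $\dot\mu_k>0$. The hypothesis gives $\dot\mu_k(\ell_2)=0$, so $W_k(\ell_2)\le0$ by \eqref{W}. At $\ell_2$ we also have $|E|=\mu_kg/e<g$. Hence $\Xi_k(\ell_2)<0$.

On the interval, $\mu_{k'}$ decreases, and $n_k>n_{k'}$ by Lemma \ref{L3}. By \eqref{eos} and \eqref{tau},
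\begin{align*}
\dot\Xi_k&\ge\dot\mu_k\,(e^2n_k'-\mu_k\tau_k'-\tau)\\
&\ge\dot\mu_k\,e^2n_k'\left(1-\tfrac1{50}-\tfrac1{200}\right)\ge0 .
\end{align*}
So $\Xi_k<0$ on $[\ell_1,\ell_2]$.

Now $W_k(0)=4\pi\Xi_k(0)$, so $\dot\mu_k$ has the sign of $\Xi_k(0)$ near the center whenever $\Xi_k(0)\ne0$. It follows that $\ell_1>0$ and $\dot\mu_k(\ell_1)=0$. It also follows that $\Xi_k(0)\le0$, since otherwise there would be such an interval with $\ell_1=0$.

Finally, since $q_kE>\mu_kg$ on the interval,
\[
\frac d{d\ell}\,\frac{q_k\cE}{\cM}\le\frac{4\pi r^2\,\Xi_k}{\cM}<0 .
\]
Using $\alpha\mu_k\le\alpha(\mu_p+\mu_e)=\alpha(0)S$, we conclude that
\[
\frac{q_kE}g\le\frac{\alpha\,\mu_k(\ell_1)}{\alpha(\ell_1)}\le\frac{\alpha\mu_k}{\alpha(\ell_1)}\le S .\qedhere
\]
\end{proof}

\subsection{The atmosphere is finite}

\begin{lemma}\label{L5}
Every solution is exactly one of the following: a star, a $p$-runaway, or an $e$-runaway. In a star, $|\kappa|\le1/10$ on $(0,L]$, and in its atmosphere
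\begin{equation}\label{Wlow}
W_j\ge0.99\,m_jg^2+0.985\cdot4\pi e^2n_j .
\end{equation}
\end{lemma}

\begin{proof}
The three cases are disjoint by definition. If $\dot\mu_j(\ell_0)>0$, then $\mu_j(\ell_0)>m_j$ by \eqref{inner}, and the solution is a runaway. Otherwise Lemma \ref{L4} applies to both species, so $|\kappa|\le1/10$ in the bulk.

Continue the solution while $\mu_j>m_j$ and $\dot\mu_j\le0$. Then $q_jE\le Sg$ and $q_iE<m_ig$, so the bound on $\kappa$ persists. Lemma \ref{L1} gives $0.32\ell\le r\le\ell$ and $rg\le2$, which excludes breakdown. Inequality \eqref{Wlow} follows from \eqref{tau}.

Thus $\alpha r^2\dot\mu_j$ is strictly increasing. If it reaches zero while $\mu_j>m_j$, we have a runaway. If $\mu_j$ reaches $m_j$, we have a star.

Suppose neither ever happens. Then
\begin{equation}\label{tail}
-\alpha r^2\dot\mu_j\ge\int_\ell^\infty\alpha r^2W_j\,d\ell ,
\end{equation}
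and the integral is finite. Since $\alpha r^2g^2=\cM\dot\alpha/\alpha$, the lapse is bounded, and so $\alpha r^2g^2\ge c\ell^{-2}$. Then \eqref{tail} gives $-\dot\mu_j\ge c\ell^{-3}$. Hence $\mu_j-m_j\ge c\ell^{-2}$ and $n_j\ge c\ell^{-3}$. By \eqref{Wlow} the integral in \eqref{tail} diverges, a contradiction.
\end{proof}

The same computation shows that $\mu_j$ has no local maximum in the atmosphere with value at most $e/10$. Our stars are therefore all the solutions of finite radius, with data \eqref{data} and \eqref{S}, whose chemical potentials stay below $e/10$. They have $w>0$, so they solve the equations of \cite{OB,AH} in the areal coordinate.

\subsection{Proof of Theorem \ref{T2}}

Let $B_k$ be the set of $b$ that give a $k$-runaway. These two sets are disjoint, and they are open by continuous dependence. For $b$ near $S-m_e$ the central electron density is small, so $\Xi_p(0)>0$ by \eqref{tau}. Lemma \ref{L4} then gives $\dot\mu_p(\ell_0)>0$, so $b\in B_p$. Likewise $b\in B_e$ for $b$ near $m_p$. Set
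\[
b_+=\inf B_p,\qquad b_-=\sup\{b\in B_e:\ b<b_+\}.
\]
By Lemma \ref{L5}, every $b\in[b_-,b_+]$ gives a star.

To study nearby solutions, continue \eqref{sys1} and \eqref{sys2} a little beyond the surface of a star. If the star is not critical, both $\mu_k$ cross $m_k$ transversally, and $\dot\mu_j<0$ on $[\ell_0,L]$. These properties persist. So the nearby solutions are stars, and $L$ is continuous there.

If the star is $j$-critical, then $\ell_0<L$ by \eqref{inner}, so nearby solutions have the same outer species. Also $\ddot\mu_j(L)=W_j(L)>0$, so $\dot\mu_j>0$ just beyond $L$. A nearby star must end before such a point, and by continuity it cannot end much before $L$. Thus $L$, $R$, $Q$, $\alpha_R$ and $M$ are continuous on the set of stars.

The star at $b_+$ is a limit of $p$-runaways, so it is $p$-critical. Similarly, the star at $b_-$ is $e$-critical, and hence $b_-<b_+$. A $j$-critical star has $q_j\kappa_R=m_j$ and $\alpha_j=\alpha_R$. By \eqref{MQ} this is equality in \eqref{A}. The charge changes sign along the interval, which completes (i).

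For (ii), let $\Phi_k=m_k(\alpha_R-1)+q_kQ/R$. At the $k$-critical end, $\Phi_k=m_k(h_R-1)$, which is positive by \eqref{h2}. At the other end $q_kQ<0$, so $\Phi_k<0$. Hence $\Phi_k=0$ for some $b$, which is \eqref{thr}. For that star $\Phi_{k'}<0$. Each species satisfies
\[
K=\alpha_R\mu(L)+qQ/R\le m+\Phi ,
\]
so both are bound. Inserting \eqref{thr} into $2M/R=1-\alpha_R^2+Q^2/R^2$ gives the stated ratio.

It remains to see that the electrons are outermost when $Q<0$. Otherwise $\cE(\ell_0)\le Q<0$, and $D=(\mu_p^2-m_p^2)-(\mu_e^2-m_e^2)$ is nonnegative at $\ell_0$. In the bulk,
\[
\dot D=2(\mu_p+\mu_e)\left[eE-(\mu_p-\mu_e)g\right],
\]
and $D\ge0$ implies $\mu_p\ge\mu_e$ and $\sigma\ge0$. So the conditions $D\ge0$ and $\cE\le Q$ persist all the way inward. This contradicts $\cE(0)=0$.

For (iii), $\dot\mu_j(L)\le0$ and \eqref{inner} give $-\epsilon_e\le\kappa_R\le\epsilon_p$. Inserting \eqref{wlow} into \eqref{MQ} gives $|Q|/M\le3|\kappa_R|-4|\kappa_R|^3$, because
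\[
\kappa^2(3-4\kappa^2)^2+(1-\kappa^2)(1-4\kappa^2)^2=1 .
\]
This proves \eqref{univ}. \hfill$\square$

\medskip
The stars in (ii) are in global chemical equilibrium: $m_k\alpha+q_k\phi\ge K_k$ wherever species $k$ is absent. Inside the star this is the statement $\mu_k\le m_k$. Outside, it holds because $m_k\alpha+q_k\phi$ is a concave function of $1/r$ when $|Q|<M$. If $q_kQ>m_kM$, a particle is repelled at large distances, but it must climb a barrier to get there.

\section{Bounds on the particle numbers}

Gravitational binding can make $M_0$ larger than $M$, so the failure of \eqref{AH} does not by itself decide \eqref{HK}. In view of \eqref{thr}, we must compare $M_0$ with $R(1-\alpha_R)$, the Brown--York energy \cite{BY} of the surface. For neutral stars the proper mass, which includes internal energy, is known to exceed this energy \cite{KM}. We show that the rest mass lies below it. Let $\delta=1-(m_p+m_e)/S$.

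\begin{theorem}\label{T3}
Assume \eqref{S} and
\begin{equation}\label{cond}
\delta^{1/2}e^2m_e^2\ge10^{18}S^4 .
\end{equation}
Then every star satisfies $M_0<R(1-\alpha_R)$. Consequently the two critical stars and the two bound stars of Theorem \ref{T2} violate \eqref{HK}.
\end{theorem}

With the physical constants, \eqref{cond} holds whenever $S-m_p-m_e$ lies between $10^{-12}$ eV and $100$ GeV. The proof uses two estimates from the appendix,
\begin{equation}\label{two}
h\le1.247,\qquad d:=L-\ell_0\le10^{-4}R .
\end{equation}

\begin{proof}
All integrals run over $0\le\ell\le L$, and $dV=4\pi r^2d\ell$. Define
\[
\Pi=\int\alpha P\,dV,\qquad \Gamma=\int\alpha r^2(g^2-E^2)\,d\ell ,
\]
and put $\psi(\ell)=\int_\ell^L\alpha E\,d\ell$. By \eqref{sys1},
\begin{equation}\label{klein}
\alpha\mu_k+q_k\psi=\alpha_R\mu_k(L).
\end{equation}
Integration by parts gives $\int\sigma\psi\,dV=\int\alpha r^2E^2d\ell$. Since $\tau=\sum\mu_kn_k+2P$, integrating $\dot\cM$ yields
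\begin{equation}\label{smarr}
\cM_R=\alpha_R\sum_k\mu_k(L)N_k+2\Pi=\alpha_RM_0-Z+2\Pi ,
\end{equation}
where $Z=\alpha_R(m_i-\mu_i(L))N_i$. The function $F=\alpha r(h-1)$ has surface value $F_R=\cM_R-\alpha_RR(1-\alpha_R)$. Therefore
\begin{equation}\label{key}
\alpha_R\left[R(1-\alpha_R)-M_0\right]=2\Pi-F_R-Z .
\end{equation}

We first bound $2\Pi-F_R$ from below. By \eqref{hdot}, $\dot F=\alpha(16\pi r^2P-h+1)$. With \eqref{h2} and \eqref{two} this gives
\begin{align}
2\Pi-F_R&=\int\alpha r^2\,\frac{g^2-E^2-8\pi hP}{h+1}\,d\ell\nonumber\\
&\ge\frac{\Gamma-2.494\,\Pi}{2.247}.\label{vir}
\end{align}

Next we show that $\Gamma\ge\frac52\Pi$. Put $\theta=\alpha/\alpha_R$. Since $\mu_k(L)\le m_k$, \eqref{klein} gives
\[
\alpha(\mu_k-m_k)\le(1-\theta)\alpha\mu_k-\theta q_k\psi .
\]
Multiply by $n_k$, sum, use \eqref{eos}, and integrate by parts:
\begin{align*}
\tfrac52\Pi&\le\int\left[(1-\theta)\dot\cM-\theta\psi\dot\cE\right]d\ell\\
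&=\int\left[\theta\alpha r^2(g^2-E^2)+\theta r^2Eg\psi\right]d\ell .
\end{align*}
From $|\kappa|\le1/10$ we get $\theta|\psi|\le\alpha(1-\theta)/10$. So the last term in the integrand is at most $(1-\theta)\alpha r^2(g^2-E^2)$, and $\Gamma\ge\frac52\Pi$ follows.

Now \eqref{vir} gives $2\Pi-F_R\ge10^{-3}\Gamma$. In particular $\Gamma\ge\frac52\Pi\ge\frac54F_R$. By \eqref{h2},
\[
F_R=\frac{1-\kappa_R^2}{h_R+1}\,\cM_RRg_R\ge0.44\,\cM_RRg_R .
\]
Hence
\begin{equation}\label{gain}
2\Pi-F_R\ge5\times10^{-4}\,\cM_RRg_R .
\end{equation}

It remains to bound $Z$. Write $\alpha_0=\alpha(\ell_0)$. The constancy of $\alpha(\mu_p+\mu_e)$ gives $\alpha_R(\mu_i(L)+m_j)\ge\alpha_0(m_p+m_e)$. This has two consequences:
\begin{gather*}
Z\le(\alpha_R-\alpha_0)(m_p+m_e)N_i,\\
\alpha_0(m_p+m_e)N_i\le\cM_R+\alpha_R\epsilon_j|Q|\le1.01\,\cM_R .
\end{gather*}
The second line uses \eqref{smarr} and $\alpha_R|Q|=|\kappa_R|\cM_R$. Also $\alpha_R-\alpha_0\le\cM_Rd/(R-d)^2$. With \eqref{two} and $Rg_R\le2$, this gives $\alpha_R/\alpha_0-1\le1.01\times10^{-4}Rg_R$. Therefore $Z\le2\times10^{-4}\cM_RRg_R$, and \eqref{gain} shows that \eqref{key} is positive.

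The bound stars have $q_kQ=m_kR(1-\alpha_R)$. The critical stars have a larger $q_kQ$ than this, since $\Phi_k>0$. In both cases $q_kQ>m_kM_0$.
\end{proof}

\section{Neutron stars}

Theorem \ref{T1} already allows neutral matter. Theorem \ref{T2} extends to the three-fluid model of \cite{OB,AH}, which adds a Fermi gas of neutrons with $m_n\ge m_p+m_e$ and $\mu_n=\mu_p+\mu_e$.

Let $p$ be the larger of the proton and electron Fermi momenta. The inequality between arithmetic and geometric means gives
\[
2\sqrt{(m_p^2+p^2)(m_e^2+p^2)}\le2m_pm_e+p^2\left(\frac{m_p}{m_e}+\frac{m_e}{m_p}\right).
\]
It follows that the neutron Fermi momentum is at most $p\,(m_p+m_e)/\sqrt{m_pm_e}$. Thus
\[
n_n\le C_n\max(n_p,n_e),\qquad C_n=\frac{(m_p+m_e)^3}{(m_pm_e)^{3/2}} ,
\]
and the neutrons end no later than the outer charged species.

Replace the upper limit in \eqref{S} by $e/(10\sqrt{1+C_n})$, which is about $3.7\times10^{14}$ GeV. Then $S\tau\le\frac3{200}e^2\max(n_p,n_e)$ still holds, and this is the only upper bound on $\tau$ used in the proof of Theorem \ref{T2}. The quantity $\dot\Xi_k$ in Lemma \ref{L4} acquires the term $-\mu_k\dot\tau_n$, which is nonnegative because $\mu_n$ decreases. The rest of the proof is unchanged. So Theorem \ref{T2} holds for neutron stars in $\beta$-equilibrium, including the existence of a globally neutral one at each $S$.

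\section{Conclusion}

The Newtonian charge bounds are the zero-redshift limit of \eqref{A} and \eqref{B}. For the physical values of $\epsilon_j$, the critical stars exceed \eqref{AH} by the redshift factor $1/\alpha_R$, and the bound stars of Theorem \ref{T2} exceed it by $2/(1+\alpha_R)$, up to relative corrections of order $\epsilon_j^2$. The Newtonian interval for $N_e/N_p$ is also too small at both ends.

We have not shown that $[b_-,b_+]$ contains every star with a given $S$, nor that the factor $3$ in \eqref{univ} is optimal. We make no claim about dynamical stability. The value $m_p^2/e^2=1/2$ used for the plots in \cite{AH} is covered by Theorem \ref{T1}, but lies outside the range of Theorems \ref{T2} and \ref{T3}.

\section*{Appendix}

\subsection{The bound on $h$}

With $x,z\ge0$ as in Lemma \ref{L1}, we have $rg=2x+z$. Equations \eqref{h2} and \eqref{hdot}, together with $|\kappa|\le1/10$, give
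\begin{equation}\label{x}
r\dot x\le x(2+x)-1.98\,(2x+z)^2\le2x .
\end{equation}
By \eqref{z}, the function $Y=z-\frac35x^2$ satisfies
\[
r\dot Y\ge3x^2-z-\tfrac{12}5x^2=-Y .
\]
Since $Y(0)=0$, we get $z\ge\frac35x^2$. Then \eqref{x} gives
\[
r\dot x\le x\left[2+x-1.98\,x\,(2+0.6x)^2\right].
\]
At $x=0.247$ the bracket is less than $2.247-2.256<0$. So $x$ cannot cross this value.

\subsection{The thickness of the atmosphere}

By \eqref{sys2} and $|\kappa|<1$,
\begin{equation}\label{r2g}
\frac{d(r^2g)}{d\ell}\le4\pi r^2\tau .
\end{equation}
In the atmosphere $\cE$ is monotone and $4\pi r^2\tau\le\frac3{20}|\dot\cE|$. Hence
\[
R^2g_R-r^2g\le\tfrac3{20}(|Q|+|\cE|)\le\tfrac3{200}(R^2g_R+r^2g).
\]
Since $R^2g_R\ge M$ by \eqref{MQ}, it follows that $g\ge0.97M/R^2$ there.

Let $u=\mu_j-m_j$. Because $\dot u\le0$ and $\alpha r^2$ increases, \eqref{W} gives $\ddot u\ge W_j$. By \eqref{Wlow},
\[
\ddot u\ge A_1+A_2u^{3/2},\quad A_1=\frac{0.9\,m_jM^2}{R^4},\quad A_2=\frac{e^2m_j^{3/2}}{\hbar^3}.
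\]
Integrating inward from $u(L)=0$ yields $\dot u^2\ge2A_1u+\frac45A_2u^{5/2}$. Split the integral for $d$ at $u=(A_1/A_2)^{2/3}$, and keep one of these two terms on each side. This gives
\begin{equation}\label{d}
d\le\frac{\sqrt2+2\sqrt5}{A_1^{1/6}A_2^{1/3}}\le6R\left(\frac{\hbar^3}{e^2m_j^2MR}\right)^{1/3}.
\end{equation}

Finally we bound $MR$ from below. Throughout the star $\mu_k^2-m_k^2\le2\delta S^2$ wherever $n_k>0$, so $\tau\le\sqrt2\,\delta^{3/2}S^4/(\pi^2\hbar^3)$. With $w>0.32$, \eqref{r2g} gives
\[
g\le A_3r,\qquad A_3=2\delta^{3/2}S^4/\hbar^3 .
\]
Thus $\dot\alpha\le\min(A_3r,M/r^2)\le(A_3M/r)^{1/2}$, and so
\[
\alpha_R-\alpha(0)\le6.25\,(A_3MR)^{1/2}.
\]
On the other hand $\alpha(0)S\le\alpha_R(m_p+m_e)$, so the left side is at least $0.32\,\delta$. Therefore
\[
MR\ge10^{-3}\delta^{1/2}\hbar^3/S^4 .
\]
Inserting this in \eqref{d}, and using \eqref{cond} and $m_j\ge m_e$, gives $d\le6\times10^{-5}R$.

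\end{document}
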